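\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}

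\title{\bf Logarithmic intertwining operators among finitely generated
modules and associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a strongly finitely generated vertex operator algebra, we prove that the
logarithmic intertwining operators associated with any three finitely generated
lower-bounded modules are computed by the bimodules over the $N$-th Zhu algebra
for all large $N$. No module is assumed to be universal, finitely presented or
$C_1$-cofinite. For an arbitrary vertex operator algebra, we give an explicit
and sharp bound on $N$ in the $C_1$-cofinite case, and we show that in general
no $N$ need work.
\end{abstract}

\section{Introduction}

Fusion rules for a vertex operator algebra $V$ are usually computed with the
formula of Frenkel and Zhu \cite{FZ}. It expresses the space
$\V_{W_1W_2}^{W_3}$ of intertwining operators through a bimodule $A(W_1)$ for
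Zhu's algebra and the lowest weight spaces of $W_2$ and $W_3$. Li \cite{L1}
showed that the formula is false in general and proved it when $W_2$ and $W_3'$
are generalized Verma modules. See \cite{Liu} for another approach.

To reach logarithmic intertwining operators, Huang and Yang \cite{HY} replaced
Zhu's algebra by the algebras $A_N(V)$ of Dong, Li and Mason \cite{DLM} and
introduced bimodules $A_N(W_1)$. Their main theorem assumes that $W_2$ and
$W_3'$ are universal modules generated by their $N$-th levels. Dong and Ren
\cite{DR} obtained a formula at every level for rational $V$. The most general
result of this kind known to us is due to Huang \cite{H}. He treats all
lower-bounded modules with an algebra $A^\infty(V)$ that involves all levels at
once, but his theorem at a finite level again requires $W_2$ and $W_3'$ to be
universal. For recent related work, see \cite{X} on twisted modules, \cite{GY}
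on representability for weak modules, and \cite{CL} on semisimple categories of
$C_1$-cofinite modules.

This leaves the question whether a formula at a finite level holds for modules
that are not universal. Raising $N$ does not restore universality. Even over a
vertex operator algebra with two strong generators, an irreducible module can
need defining relations at arbitrarily high levels (Example \ref{notfp}).

We show that the universality hypothesis can be removed. Let $V$ be strongly
finitely generated and, for simplicity, of nonzero central charge. Let $W_1$,
$W_2$ and $W_3'$ be any finitely generated lower-bounded generalized modules,
and let $G_N$ denote the $N$-th level of a module. We prove that
\[
\V_{W_1W_2}^{W_3}\cong
\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}G_N(W_2),\,G_N(W_3)\bigr)
\]
for all sufficiently large $N$. In particular, this holds for all modules of
finite length. The full statement, which also covers central charge $0$, is
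Theorem \ref{main}. Theorem \ref{explicit} applies to every $V$ and gives an
explicit $N$ when $W_1$ is $C_1$-cofinite. The hypothesis on $V$ in Theorem
\ref{main} cannot be dropped, even when $W_2$ and $W_3$ are irreducible and
$W_1$ is cyclic (Proposition \ref{counter}).

The formula above uses the single level $G_N$, whereas \cite{HY} uses the sum
of the levels up to $N$. This change is needed: for $N\ge1$, the map in
\cite[Theorem 6.6]{HY} is in general not surjective, even for universal modules
(Remark \ref{correction}). Theorem \ref{main} also identifies the image of that
map.

The spaces of intertwining operators considered here can be infinite
dimensional, so the theorem does not follow from a count of dimensions. The new
ingredient is an ascending chain condition for coinvariants (Theorem
\ref{acc}), which we derive from the Noetherian property of a completed Weyl
algebra. Its proof uses a filtration familiar from finiteness theorems for
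conformal blocks \cite{AN,DGT}. It was suggested by the realization of affine
and Virasoro coinvariants as fibers of $\D$-modules on moduli spaces \cite{FB}.
To pass between bimodules and intertwining operators we use Li's regular
representation \cite{L3,L4}. The eigenvalue condition in Theorem
\ref{explicit} extends one found for affine Lie algebras by McRae and Yang
\cite{MY,M}.

In Section 2 we construct the universal module attached to the first levels of
a module. Section 3 recalls the bimodules and the regular representation, and
Section 4 relates them to logarithmic intertwining operators. The chain
condition is proved in Section 5 and the main theorem in Section 6. Section 7
contains the examples.

\section{Generalized modules and their truncations}

We fix a vertex operator algebra $V$ with conformal vector $\omega$. Our
terminology for modules and logarithmic intertwining operators is that of
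\cite{HY}. For homogeneous $u\in V$ we put $u(k)=u_{\wt u-1+k}$, and we extend
this notation linearly. Thus $u(k)$ lowers weights by $k$ and
$\omega(k)=L(k)$. For a weak module $Z$, let $\Omega_N(Z)$ be the space of
vectors killed by all $u(k)$ with $k>N$. We shall often use the following fact
\cite[Proposition 4.5.6]{LL}:
\begin{equation}\label{span}
\text{the submodule generated by a set $S$ is spanned by the vectors $u(k)s$,
$s\in S$.}
\end{equation}

Let $\theta=e^{L(1)}(-1)^{L(0)}$, an involution of $V$. For $m$ in a weak
module $M$, put $m\cdot u(k)=(\theta u)(-k)m$. If $M$ is a lower-bounded
generalized module, its contragredient $M'$ is defined by
$\langle u(k)m',m\rangle=\langle m',m\cdot u(k)\rangle$. Hence the operators
$\cdot\,u(k)$ satisfy the transposes of the usual identities for modes.

Let $W$ be a generalized module whose weights lie in $h+\N$. We put
\[
G_n(W)=W_{[h+n]},\qquad \Omega^0_N(W)=\coprod_{n=0}^N G_n(W),
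\]
and call $G_n(W)$ the $n$-th \emph{level}. For a given module we take $h$ to
be its lowest weight, and we keep the same $h$ for modules constructed from it.
A finitely generated lower-bounded generalized module is a finite direct sum of
such modules, one for each congruence class of weights modulo $\Z$. Its levels
are defined summand by summand. All our constructions are additive, so in
proofs we consider only one congruence class.

\begin{defn}
A linear map $\phi$ from $\Omega^0_N(W)$ to a weak module is a \emph{partial
homomorphism} if $\phi(u(k)w)=u(k)\phi(w)$ for all $u\in V$, $0\le j\le N$,
$w\in G_j(W)$ and $k\ge j-N$.
\end{defn}

The next lemma is a variant of the constructions of universal modules in
\cite{DLM,HY,H}.

\begin{lemma}\label{univ}
There are a generalized module $S^N(W)$ with weights in $h+\N$ and a partial
homomorphism $\iota:\Omega^0_N(W)\to S^N(W)$ whose image generates $S^N(W)$,
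such that every partial homomorphism $\Omega^0_N(W)\to Z$ extends uniquely to a
homomorphism $S^N(W)\to Z$. The resulting map $\pi_N:S^N(W)\to W$ is bijective
on the levels $0,\dots,N$.
\end{lemma}

\begin{proof}
Let $\phi$ be a partial homomorphism and $Z_\phi$ the submodule generated by
its image. For $w\in G_j(W)$, the vector $\phi(w)$ is killed by a power of
$L(0)-h-j$ and by all $u(k)$ with $k>j$. By \eqref{span}, $Z_\phi$ is a
generalized module with weights in $h+\N$, and $G_j(Z_\phi)=\phi(G_j(W))$ for
$j\le N$. The pairs $(Z_\phi,\phi)$ form a set up to isomorphism. The space
$\coprod_{n}\prod_\phi G_n(Z_\phi)$ is a weak module, and $\iota=(\phi)_\phi$
is a partial homomorphism into it. Put $S^N(W)=Z_\iota$. The coordinate
projections give the required extensions. Finally, $\iota$ maps onto
$\Omega^0_N(S^N(W))$ and $\pi_N\circ\iota$ is the identity.
\end{proof}

\begin{lemma}\label{chain}
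Suppose that $W$ is generated by finitely many homogeneous vectors of levels at
most $N_1$. Then $P=S^{N_1}(W)$ is finitely generated. There is an increasing
sequence of submodules $K_N\subset P$, $N\ge N_1$, such that $S^N(W)=P/K_N$ and
$W=P/\bigcup_N K_N$.
\end{lemma}

\begin{proof}
By \eqref{span}, the images of the generators of $W$ generate $S^N(W)$ for
every $N\ge N_1$. So the natural maps $S^N(W)\to S^{N+1}(W)\to W$ are
surjective. Let $K_N$ be the kernel of $P\to S^N(W)$. A vector of level $j$ in
the kernel of $P\to W$ lies in $K_N$ as soon as $N\ge\max(j,N_1)$, by Lemma
\ref{univ}.
\end{proof}

We now show that the $N$-th level usually determines the lower ones. The
hypothesis on $\omega$ below holds if the central charge $c$ is nonzero, since
$L(2)\omega=\frac c2\one$. It also holds if $V$ is simple and $\omega\ne0$.

\begin{lemma}\label{onelevel}
Assume that no proper ideal of $V$ contains $\omega$ and that $h+N\ne1$.
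\begin{enumerate}
\item If $K$ is a generalized module with weights in $h+\N$ and $G_N(K)=0$,
then $\Omega^0_N(K)=0$.
\item Let $Z$ be a weak module. Every linear map $\phi:G_N(W)\to\Omega_N(Z)$
commuting with all $u(0)$ extends uniquely to a homomorphism $S^N(W)\to Z$.
Moreover, $G_N(W)$ generates $S^N(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that Part 1 fails. Let $j<N$ be minimal with $G_j(K)\ne0$, and let $w$
be an eigenvector of $L(0)$ in $G_j(K)$. Then $L(1)w=0$, and $L(-k)w=0$ for
$k=N-j$. Since $L(1)L(-n)w=(n+1)L(-n+1)w$, we obtain $L(-n)w=0$ for
$0\le n\le k$. In particular $h+j=0$, so $k=h+N\ge2$ and $L(-1)w=L(-2)w=0$.
Because $L(-1)w=0$, the map $v\mapsto v_{-1}w$ is a module homomorphism
$V\to K$ \cite[Section 4.7]{LL}. Its kernel is a proper ideal containing
$\omega$, a contradiction.

For Part 2, let $\Gamma\subset W\oplus Z$ be the submodule generated by the
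graph of $\phi$. By \eqref{span}, $\Gamma$ has weights in $h+\N$ and
$G_N(\Gamma)$ is the graph of $\phi$. Applying Part 1 to the kernel and the
cokernel of $\Gamma\to W$, we see that this map is bijective on the levels
$0,\dots,N$. Its inverse on these levels, followed by the projection to $Z$, is
a partial homomorphism extending $\phi$. Now use Lemma \ref{univ}. Part 1 also
applies to the quotient of $S^N(W)$ by the submodule generated by $G_N(W)$.
This gives the last assertion and hence the uniqueness.
\end{proof}

\section{$A_N(V)$-bimodules and regular representations}

Let $\OO=\C[z,z^{-1},(z-1)^{-1}]$. For $g\in\OO$, let $\sum_k g^0_kz^k$ and
$\sum_k g^\infty_kz^k$ be its Laurent expansions at $0$ and at $\infty$. For
homogeneous $u\in V$ and vectors $w$, $m$ of weak modules, put
\begin{equation}\label{three}
\begin{gathered}
u[g]_0\,w=\sum_k g^0_k\,u(k)w,\qquad
m\cdot u[g]_\infty=\sum_k g^\infty_k\,m\cdot u(k),\\
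u[g]_1\,w=\res_x\,(1+x)^{\wt u-1}g(1+x)\,Y(u,x)w.
\end{gathered}
\end{equation}
Let $\OO_N$ be the space of $g\in\OO$ vanishing to order greater than $N$ at
both $0$ and $\infty$. It has the basis $z^{N+1}(z-1)^{-2N-2-n}$, $n\in\N$. The
function
\[
\ell(z)=z^{N+1}\sum_{n=0}^N\binom{-N-1}{n}(z-1)^{-N-1-n}
\]
is $O(z^{N+1})$ at $0$ and $1+O(z^{-N-1})$ at $\infty$.

Let $W$ be a generalized module. In this notation, Lemma 4.4 and Theorem 4.7 of
\cite{HY} say the following. The subspace $O_N(W)$ is spanned by the vectors
$u[g]_1w$ with $g\in\OO_N$, and $A_N(W)=W/O_N(W)$ is an $A_N(V)$-bimodule with
\[
u*_Nw=u[\ell]_1w,\qquad w*_Nu=u[\ell-1]_1w.
\]
We write $A(V)$ and $A(W)$ when $N=0$.

For $\lambda\in W^*$, homogeneous $u\in V$ and $p\in\N$, the following two
conditions are equivalent.
\begin{enumerate}
\item[(i)] $\lambda(u[g]_1w)=0$ for all $g\in\OO_p$ and $w\in W$.
\item[(ii)] For every $w\in W$, the series $\lambda(Y(u,x)w)$ is the expansion
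in $x=z-1$ of a function $R_\lambda(u,w;z)\in\OO$ such that
$z^{\wt u}R_\lambda(u,w;z)$ has poles of order at most $p$ at $0$ and $\infty$.
\end{enumerate}
Indeed, both say that $(1+x)^{\wt u+p}\lambda(Y(u,x)w)$ contains no power of
$x$ above $x^{2p}$. Let $\D(W)$ be the space of those $\lambda$ for which every
homogeneous $u$ admits such a $p$. For $\lambda\in\D(W)$ and
$\epsilon\in\{0,\infty\}$, define $u^\epsilon(k)\lambda\in W^*$ by requiring
that
\[
(Y^\epsilon(u,z)\lambda)(w)=\sum_k (u^\epsilon(k)\lambda)(w)\,z^{-k-\wt u}
\]
be the expansion of $R_\lambda(u,w;z)$ at $\epsilon$. The residue theorem gives
\begin{equation}\label{residue}
\lambda(u[g]_1w)=\sum_k g^\infty_k\,(u^\infty(k)\lambda)(w)
-\sum_k g^0_k\,(u^0(k)\lambda)(w)\qquad(g\in\OO).
\end{equation}

The next result is Li's \cite{L3,L4}, up to a change of coordinate. We include
a proof in our conventions.

\begin{prop}\label{regular}
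The space $\D(W)$ carries two commuting weak module structures $\D^0$ and
$\D^\infty$, given by $u(k)\lambda=u^0(k)\lambda$ and by
$\lambda\cdot u(k)=u^\infty(k)\lambda$, respectively. We have
$A_N(W)^*=\Omega_N(\D^0)\cap\Omega_N(\D^\infty)$, and for $\lambda$ in this
space
\[
(u^\infty(0)\lambda)(w)=\lambda(u*_Nw),\qquad
(u^0(0)\lambda)(w)=\lambda(w*_Nu).
\]
\end{prop}

\begin{proof}
Fix $\lambda\in\D(W)$ and homogeneous $u,v\in V$. Choose $p$ that serves for
both $u$ and $v$, and $q\in\N$ with $u_nv=0$ for $n\ge q$. For $w\in W$, the
series
\[
P(x_1,x_2)=(x_1-x_2)^q(1+x_1)^{\wt u+p}(1+x_2)^{\wt v+p}
\lambda(Y(u,x_1)Y(v,x_2)w)
\]
does not change when the two vertex operators are interchanged. Reading it in
both orders, we see that it is a Laurent polynomial of degree at most $2p+q$ in
each variable. Put
\[
G(z_1,z_2)=\frac{P(z_1-1,z_2-1)}{(z_1-z_2)^q\,z_1^{\wt u+p}\,z_2^{\wt v+p}}.
\]
By commutativity in $W$, the function $R_\lambda(v,u_nw;z_2)$ is the
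coefficient of $(z_1-1)^{-n-1}$ in the expansion of $G$ at $z_1=1$. By
associativity, $R_\lambda(u_nv,w;z_2)$ is the coefficient of $x_0^{-n-1}$ in
the expansion of $G(z_2+x_0,z_2)$ at $x_0=0$.

Hence $(Y^\epsilon(v,z_2)\lambda)(Y(u,z_1-1)w)$ is obtained by expanding $G$ at
$z_1=1$ and then at $z_2=\epsilon$. The order of these two expansions does not
matter, since $(1,\epsilon)$ is not on the diagonal. If we expand at
$z_2=\epsilon$ first, the coefficient of each power of $z_2$ is an element of
$\OO$ in the variable $z_1$. Its pole orders at $0$ and $\infty$ are bounded
independently of $w$. So $v^\epsilon(k)\lambda\in\D(W)$, and
$(Y^\eta(u,z_1)Y^\epsilon(v,z_2)\lambda)(w)$ is obtained by expanding $G$ first
at $z_2=\epsilon$ and then at $z_1=\eta$.

For $\eta\ne\epsilon$ the order again does not matter, so $Y^0$ and $Y^\infty$
commute. For $\eta=\epsilon=0$, the two products and the iterate are the three
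expansions of the single function $G$, which gives the Jacobi identity for
$Y^0$. For $\eta=\epsilon=\infty$, we obtain in the same way the identity
satisfied by opposite vertex operators. It is equivalent to the Jacobi identity
for the modes $(\theta u)^\infty(-k)$ \cite[Section 5.2]{FHL}. The truncation
and vacuum axioms are clear.

The description of $A_N(W)^*$ is the equivalence of (i) and (ii) for $p=N$. The
last two formulas are \eqref{residue} for $g=\ell$ and $g=\ell-1$.
\end{proof}

\section{Logarithmic intertwining operators}

In this section $W_1$ is a generalized module, $W_2$ and $M$ are finitely
generated lower-bounded generalized modules, and $W_3=M'$. The nilpotent part
of $L(0)$ is a module endomorphism, so a power of it kills $M$. Hence $W_3$ is
a lower-bounded generalized module, with $G_n(W_3)=G_n(M)^*$. A
grading-restricted $W_3$ has this form exactly when $W_3'$ is finitely
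generated. We write $h_2$ and $h_3$ for the lowest weights of $W_2$ and $M$.

A trilinear form $\beta$ on $M\times W_1\times W_2$ is \emph{invariant} if
\begin{equation}\label{inv}
\beta(m\cdot u[g]_\infty,w_1,w_2)
=\beta(m,u[g]_1w_1,w_2)+\beta(m,w_1,u[g]_0w_2)
\end{equation}
for all homogeneous $u\in V$ and all $g\in\OO$. Let $\B(M,W_1,W_2)$ be the
space of invariant forms.

\begin{prop}[{\cite[Proposition 4.8]{HLZ}}]\label{forms}
The formula $\beta(m,w_1,w_2)=\langle\Y(w_1,1)w_2,m\rangle$ defines an
isomorphism $\V_{W_1W_2}^{W_3}\to\B(M,W_1,W_2)$. Its inverse is given by
\[
\langle\Y(w_1,x)w_2,m\rangle=\beta(x^{L(0)}m,x^{-L(0)}w_1,x^{-L(0)}w_2).
\]
\end{prop}

No grading restriction is needed here. The equations \eqref{inv} are the
components of the Jacobi identity at $x=1$, and $L(0)$-conjugation transports
them to a formal $x$. The $L(-1)$-derivative property follows from \eqref{inv}
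with $u=\omega$ and $g=1$. From now on we identify the two spaces.

\begin{defn}
Let $\HH_N$ be the space of trilinear forms on
$\Omega^0_N(M)\times W_1\times\Omega^0_N(W_2)$ that satisfy those equations
\eqref{inv} which involve only the levels up to $N$. That is, \eqref{inv} is
required when $m\in G_i(M)$ and $w_2\in G_j(W_2)$ with $i,j\le N$, when
$g^\infty_k=0$ for $k>N-i$, and when $g^0_k=0$ for $k<j-N$.
\end{defn}

We regard such a form as a linear map
$W_1\otimes\Omega^0_N(W_2)\to\Omega^0_N(W_3)$. Taking $g\in\OO_N$, $g=\ell$ and
$g=\ell-1$ in \eqref{inv}, we find that
\begin{equation}\label{HYspace}
\HH_N\subset\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}\Omega^0_N(W_2),\,
\Omega^0_N(W_3)\bigr).
\end{equation}
Restriction of forms gives linear maps
\begin{align*}
\rho_N&:\V_{W_1W_2}^{W_3}\to\HH_N,\\
\sigma_N&:\V_{W_1W_2}^{W_3}\to
\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}G_N(W_2),\,G_N(W_3)\bigr).
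\end{align*}
The map $\rho$ of \cite{HY} is $\rho_N$ followed by the inclusion
\eqref{HYspace}.

\begin{lemma}\label{bihom}
For a trilinear form $\beta$, put $\phi(m,w_2)=\beta(m,\cdot,w_2)\in W_1^*$.
Then $\beta$ is invariant if and only if $\phi$ takes values in $\D(W_1)$, is a
homomorphism to $\D^\infty$ in the variable $m$, and is a homomorphism to
$\D^0$ in the variable $w_2$. The elements of $\HH_N$ are characterized in the
same way by partial homomorphisms.
\end{lemma}

\begin{proof}
Let $m$ and $w_2$ have levels at most $p$, where we take $p=N$ in the case of
$\HH_N$. Equation \eqref{inv} for $g\in\OO_p$ shows that
$\phi(m,w_2)\in\D(W_1)$. By \eqref{residue}, equation \eqref{inv} then becomes
\[
\sum_k g^\infty_k\bigl(\phi(m\cdot u(k),w_2)-u^\infty(k)\phi(m,w_2)\bigr)
=\sum_k g^0_k\bigl(\phi(m,u(k)w_2)-u^0(k)\phi(m,w_2)\bigr).
\]
The terms with $k<-p$ on the left and with $k>p$ on the right vanish. Since $g$
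may have any pole at $1$, its expansions at $0$ and $\infty$ can be prescribed
independently to any finite order. So the equation holds for all permitted $g$
if and only if each permitted term vanishes.
\end{proof}

\begin{prop}\label{hom}
\begin{enumerate}
\item Restriction is an isomorphism $\B(S^N(M),W_1,S^N(W_2))\to\HH_N$.
\item If no proper ideal of $V$ contains $\omega$, and if $h_2+N\ne1$ and
$h_3+N\ne1$, then restriction is an isomorphism from $\HH_N$ onto the target of
$\sigma_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ correspond to an element of $\HH_N$ as in Lemma \ref{bihom}. For
each $m$, extend $\phi(m,\cdot)$ to a homomorphism $S^N(W_2)\to\D^0$. The
extension is still a partial homomorphism in $m$. Indeed,
$\phi(m\cdot u(k),\cdot)$ and $u^\infty(k)\phi(m,\cdot)$ are homomorphisms to
$\D^0$, by Proposition \ref{regular}, and for the permitted $k$ they agree on
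generators. Next, for each $w_2\in S^N(W_2)$, extend $\phi(\cdot,w_2)$ to a
homomorphism $S^N(M)\to\D^\infty$. By the same argument, the result is still a
homomorphism in $w_2$. Both extensions are unique, so Part 1 follows from Lemma
\ref{bihom}.

By Proposition \ref{regular}, an element of the target of $\sigma_N$ is the
same as a bilinear map
\[
G_N(M)\times G_N(W_2)\to\Omega_N(\D^0)\cap\Omega_N(\D^\infty)
\]
that commutes with the modes $u(0)$ in each variable. We repeat the two
extensions, using Lemma \ref{onelevel} in place of Lemma \ref{univ}. The first
extension takes values in $\Omega_N(\D^\infty)$, since this is a submodule of
$\D^0$, and so the second is possible. We obtain a unique element of
$\B(S^N(M),W_1,S^N(W_2))$, and Part 2 follows from Part 1.
\end{proof}

In particular, $\rho_N$ is an isomorphism when $M=S^N(M)$ and $W_2=S^N(W_2)$.
This is the universal case, which corresponds to the second main theorem of
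\cite{H}.

\begin{rema}\label{correction}
The inclusion \eqref{HYspace} is proper in general, because the projections of
$\Omega^0_N(W_3)$ onto its levels are $A_N(V)$-module maps. Let $V$ be the
$E_8$ lattice vertex operator algebra and $W_1=W_2=W_3=V$. Every lower-bounded
generalized module is a direct sum of copies of $V$, so the hypotheses of
\cite[Theorem 6.6]{HY} hold for every $N$. We have $\dim\V_{VV}^V=1$. But
composing $\rho_N(Y_V)$ with the $N+1$ projections gives linearly independent
elements of the right-hand side of \eqref{HYspace}. Thus that theorem needs to
be corrected for $N\ge1$. This can also be read off from the bimodule
decomposition in \cite[Section 4]{DR}.
\end{rema}

\section{A chain condition for coinvariants}

\begin{defn}\label{sfg}
We call $V$ \emph{strongly finitely generated} if there is $D\ge1$ such that
every homogeneous element of weight greater than $D$ is a linear combination of
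elements $L(-1)v$ and $a_{-1}b$, where $a$ and $b$ are homogeneous of positive
weights.
\end{defn}

This is the cofiniteness condition on $V$ introduced in \cite{L2}. It holds
whenever $V$ is spanned by vectors $a^1_{-n_1}\cdots a^s_{-n_s}\one$, where
$n_i\ge1$ and the $a^i$ belong to a fixed finite set of homogeneous elements of
positive weights. To see this, write
$a_{-n}=(L(-1)^{n-1}a)_{-1}/(n-1)!$. Examples are the affine, Virasoro and
lattice vertex operator algebras and the principal $\mathcal W$-algebras.

In this section $V$ is strongly finitely generated, $M$ is a finitely generated
lower-bounded generalized module, and $W_1$ and $W_2$ are finitely generated
weak modules. Put
\[
T=M\otimes W_1\otimes W_2,\qquad
\K=\C((z^{-1}))\oplus\C((z-1))\oplus\C((z)).
\]
We embed $\OO$ in $\K$ by Laurent expansion. The formulas \eqref{three} make
sense for Laurent series at the respective points. So a homogeneous $u\in V$
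and an element $g\in\K$ define an operator $u[g]$ on $T$ by
\begin{multline*}
u[g](m\otimes w_1\otimes w_2)=-\,m\cdot u[g]_\infty\otimes w_1\otimes w_2\\
+m\otimes u[g]_1w_1\otimes w_2+m\otimes w_1\otimes u[g]_0w_2 .
\end{multline*}
The space of \emph{coinvariants} is the quotient $F$ of $T$ by the span of the
vectors $u[g]t$ with $g\in\OO$ and $t\in T$. Its dual is the space of invariant
forms. We write $[t]$ for the image of $t$ in $F$. A subspace of $T$ is
\emph{stable} if it is preserved by all $u[g]$ with $g\in\K$.

\begin{thm}\label{acc}
If $T^1\subset T^2\subset\cdots$ are stable subspaces of $T$, then the sequence
$[T^1]\subset[T^2]\subset\cdots$ of subspaces of $F$ is eventually constant.
\end{thm}

The stable subspaces themselves need not satisfy the ascending chain condition,
and $F$ can be infinite dimensional. We shall map $T$ into a Noetherian module
by taking generating series of coinvariants.

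For homogeneous $u$, put $\deg u=\max(\wt u,1)$. Let $\LL_d$ be the span of the
operators $u[g]$ with $\deg u\le d$ and $g\in\K$. For $n\ge0$ we have
$\deg u_nv\le\deg u+\deg v-1$. So the commutator formula, applied in each of
the three factors, gives
\begin{equation}\label{comm}
[\LL_d,\LL_{d'}]\subset\LL_{d+d'-1}\qquad(d,d'\ge1).
\end{equation}
Fix finite generating sets of the three modules, and let $U\subset T$ be the
span of the tensor products of generators. Let $T_p$ be the span of the vectors
$b_1\cdots b_se$ with $e\in U$, $b_i\in\LL_{n_i}$ and $n_1+\dots+n_s\le p$.
Then $T_p=0$ for $p<0$ and $T=\bigcup_pT_p$.

\begin{lemma}\label{xi}
There are finitely many operators $\xi_i\in\LL_{d_i}$, $i=1,\dots,r$, with
$d_i\ge1$, having the following property. Write
$\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_r^{\alpha_r}$ and
$\|\alpha\|=\sum_id_i\alpha_i$ for $\alpha\in\N^r$. Then each $T_p$ is spanned
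by
\begin{enumerate}
\item the subspace $T_{p-1}$,
\item the vectors $u[g]t$ with $g\in\OO$ and $t\in T_{p-\deg u}$,
\item the vectors $\xi^\alpha e$ with $\|\alpha\|=p$ and $e\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a homogeneous basis of the finite-dimensional space
$\coprod_{n\le D}V_{(n)}$. We claim that, for every $t\in T$, the vector
$u[g]t$ is a linear combination of vectors $a^1[g_1]\cdots a^s[g_s]t$ with
$a^i\in S$, $g_i\in\K$ and $\sum_i\deg a^i\le\deg u$. This is clear if
$\wt u\le D$. For larger weights we use induction and Definition \ref{sfg}. The
modes of $L(-1)v$ are multiples of modes of $v$. On a given vector, a mode of
$a_{-1}b$ acts as a finite sum of products of a mode of $a$ and a mode of $b$.
Here $a$ and $b$ have smaller weights, and $\deg a+\deg b=\deg a_{-1}b$. This
proves the claim.

Thus $T_p$ is spanned by $T_{p-1}$ and by monomials
$a^1[g_1]\cdots a^s[g_s]e$ with $a^i\in S$, $e\in U$ and $\sum_i\deg a^i=p$. By
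\eqref{comm}, the factors of such a monomial can be permuted modulo $T_{p-1}$.

Let $\K_q\subset\K$ consist of the elements whose three components vanish to
order at least $q$. Choose $q$ so large that $a[g]U=0$ for all $a\in S$ and
$g\in\K_q$. By partial fractions, $\K=\OO+\K_q+\mathcal E$ for some
finite-dimensional subspace $\mathcal E$. Let the $\xi_i$ be the operators
$a[g]$, where $a\in S$ and $g$ runs over a basis of $\mathcal E$, and let
$d_i=\deg a$. Decompose each $g_i$ in a monomial accordingly. A factor from
$\OO$ can be moved to the left, which gives a vector of the second kind. A
factor from $\K_q$ can be moved to the right, which gives $0$. The remaining
monomials can be ordered to give vectors of the third kind.
\end{proof}

Let $\A$ be the Weyl algebra of polynomial differential operators in variables
$\tau_1,\dots,\tau_r$. Grade it by giving $\partial_i=\partial/\partial\tau_i$
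the degree $d_i$ and $\tau_i$ the degree $-d_i$. Let $\R$ be the ring of formal
sums $\sum_{p\le p_0}D_p$ with $D_p\in\A_p$ and $p_0\in\Z$.

We say that $\tau^\alpha$ has \emph{order} $\|\alpha\|$. An element of $\A_p$
changes orders by $-p$. Hence $\R$ acts on
$F[[\tau]]=F[[\tau_1,\dots,\tau_r]]$, each coefficient of the result being a
finite sum. It preserves $F_0[[\tau]]$ for every subspace $F_0\subset F$.

\begin{lemma}\label{noeth}
The ring $\R$ is left Noetherian.
\end{lemma}

\begin{proof}
The leading terms of the elements of a left ideal $I\subset\R$ span a graded
left ideal of $\A$. The Weyl algebra is left Noetherian, so finitely many
leading terms generate this ideal. Choose elements of $I$ with these leading
terms. Any element of $I$ can be reduced by them one degree at a time. The
coefficients so obtained are sums of terms whose degrees tend to $-\infty$, and
so they lie in $\R$. Hence the chosen elements generate $I$.
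\end{proof}

Put $E_i=e^{\tau_i\xi_i}\cdots e^{\tau_r\xi_r}$ and $E=E_1$. Define
$\Phi:T\to F[[\tau]]$ by
\[
\Phi(t)=[Et]=\sum_{\alpha\in\N^r}\frac{\tau^\alpha}{\alpha!}\,[\xi^\alpha t].
\]

\begin{prop}\label{fg}
We have $\Phi(T)\subset\R\,\Phi(U)$.
\end{prop}

\begin{proof}
For $p\in\Z$, let $\NN_p$ be the span of the series $\tau^\alpha\Phi(t)$ with
$\alpha\in\N^r$ and $t\in T_{p+\|\alpha\|}$. Since $T_n=0$ for $n<0$, elements
of $\NN_p$ contain only monomials of order at least $-p$. So we may define
$\MM_p\subset F[[\tau]]$ as the space of all sums $\sum_{n\le p}s_n$ with
$s_n\in\NN_n$. We have
\[
\MM_p=\NN_p+\MM_{p-1},\qquad \tau^\alpha\MM_p\subset\MM_{p-\|\alpha\|}.
\]
Moreover, $\MM_p$ contains every sum $\sum_{n\le p}s_n$ with $s_n\in\MM_n$.

Let $b\in\LL_d$, and put $|\alpha|=\sum_i\alpha_i$. By \eqref{comm},
\[
E_i^{-1}bE_i=b+\sum_{\alpha\ne0}\tau^\alpha b_\alpha,\qquad
b_\alpha\in\LL_{d+\|\alpha\|-|\alpha|}.
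\]
If $t\in T_q$, then $\tau^\alpha\Phi(b_\alpha t)\in\NN_{q+d-|\alpha|}$. There
are only finitely many $\alpha$ with a given value of $|\alpha|$. Therefore
\begin{equation}\label{conj}
[E\,E_i^{-1}bE_i\,t]\in\Phi(bt)+\MM_{q+d-1}.
\end{equation}

We apply \eqref{conj} twice. For $i=1$ and $b=u[g]$ with $g\in\OO$, the
left-hand side is $[bEt]=0$. Hence
\begin{equation}\label{out}
\Phi(u[g]t)\in\MM_{q+\deg u-1}\qquad(g\in\OO,\ t\in T_q).
\end{equation}
For $b=\xi_i$, we have $E\,E_i^{-1}\xi_iE_i=\partial_iE$. Hence
\begin{equation}\label{der}
\partial_i\Phi(t)\in\Phi(\xi_it)+\MM_{q+d_i-1}\qquad(t\in T_q).
\end{equation}
By \eqref{der} and the Leibniz rule, $\partial_i\NN_p\subset\MM_{p+d_i}$, and
so $\partial_i\MM_p\subset\MM_{p+d_i}$. Repeated use of \eqref{der} now gives
\begin{equation}\label{mono}
\partial^\alpha\Phi(e)\in\Phi(\xi^\alpha e)+\MM_{\|\alpha\|-1}\qquad(e\in U).
\end{equation}

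Lemma \ref{xi}, together with \eqref{out} and \eqref{mono}, shows that
$\Phi(T_q)\subset\A_q\Phi(U)+\MM_{q-1}$ for all $q$. Take $q=p+\|\alpha\|$ and
multiply by $\tau^\alpha$. We obtain $\NN_p\subset\A_p\Phi(U)+\MM_{p-1}$, and
hence
\[
\MM_p\subset\A_p\Phi(U)+\MM_{p-1}\qquad(p\in\Z).
\]
Iterate this inclusion, using a fixed basis of $U$. After $n$ steps the
remainder contains only monomials of order at least $n-p$, so it tends to $0$.
Thus $\MM_p\subset\R\Phi(U)$. Since $\Phi(T_p)\subset\MM_p$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acc}]
The space $U$ is finite dimensional, so $\R\Phi(U)$ is a Noetherian $\R$-module
by Lemma \ref{noeth}. By Proposition \ref{fg}, the $\R\Phi(T^n)$ form an
increasing sequence of its submodules. Hence there is $n_0$ such that
$\Phi(T^n)\subset\R\Phi(T^{n_0})$ for all $n$. Since $T^{n_0}$ is stable, all
coefficients of the series in $\Phi(T^{n_0})$ lie in $[T^{n_0}]$. The same is
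then true of $\R\Phi(T^{n_0})$. The constant term of $\Phi(t)$ is $[t]$, so
$[T^n]\subset[T^{n_0}]$ for all $n$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $V$ be a strongly finitely generated vertex operator algebra. Let $W_1$ be
a finitely generated generalized module, let $W_2$ and $M$ be finitely
generated lower-bounded generalized modules, and let $W_3=M'$. Then there is
$N_0$ such that the following hold for every $N\ge N_0$.
\begin{enumerate}
\item The map $\rho_N:\V_{W_1W_2}^{W_3}\to\HH_N$ is a linear isomorphism.
\item If no proper ideal of $V$ contains $\omega$, for example if the central
charge is nonzero, then
\[
\sigma_N:\V_{W_1W_2}^{W_3}\to
\Hom_{A_N(V)}\bigl(A_N(W_1)\otimes_{A_N(V)}G_N(W_2),\,G_N(W_3)\bigr)
\]
is a linear isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N_1$ bound the levels of finite homogeneous generating sets of $M$ and
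$W_2$. By Lemma \ref{chain}, the modules $Q=S^{N_1}(M)$ and $P=S^{N_1}(W_2)$
are finitely generated. They have increasing sequences of submodules $J_N$ and
$K_N$, $N\ge N_1$, such that
\[
S^N(M)=Q/J_N,\quad S^N(W_2)=P/K_N,\quad
M=Q/\textstyle\bigcup_NJ_N,\quad W_2=P/\bigcup_NK_N .
\]
Let $F$ be the space of coinvariants of $T=Q\otimes W_1\otimes P$, and put
\[
T^N=J_N\otimes W_1\otimes P+Q\otimes W_1\otimes K_N .
\]
These are increasing stable subspaces of $T$. By Proposition \ref{hom}, $\HH_N$
is the annihilator of $[T^N]$ in $F^*$. By Proposition \ref{forms},
$\V_{W_1W_2}^{W_3}$ is the annihilator of $\bigcup_N[T^N]$. Under these
identifications, $\rho_N$ is the inclusion. By Theorem \ref{acc}, the union
equals $[T^N]$ for all large $N$, which proves Part 1. Part 2 follows from Part
2 of Proposition \ref{hom}, since $h_2+N\ne1$ and $h_3+N\ne1$ for large $N$.
\end{proof}

A generalized module of finite length, in the sense of \cite{HY}, is grading
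restricted and finitely generated. Its contragredient again has finite length
\cite[Section 2]{HY}. So we obtain:

\begin{cor}
If $V$ is strongly finitely generated, then the conclusions of Theorem
\ref{main} hold for any three generalized modules $W_1$, $W_2$, $W_3$ of finite
length. \qed
\end{cor}

We now let $V$ be arbitrary and give a criterion that involves only the
Frenkel--Zhu bimodule $A(W_1)$. For a lower-bounded generalized module $W$, let
$\overline W$ be its quotient by the span of the vectors $u(k)w$ with $k<0$.
The duals of the weight spaces of $\overline W$ lie in $\Omega_0(W')$. Hence
$\overline W$ is a left $A(V)$-module under the operators $u(0)$, and a right
$A(V)$-module under the operators $\cdot\,u(0)$. Put
\[
B_2=\overline M\otimes_{A(V)}A(W_1),\qquad
B_3=A(W_1)\otimes_{A(V)}\overline{W_2}.
\]
The element $\omega$ acts on $B_2$ from the right and on $B_3$ from the left.
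Let $\Sigma_i$ be the set of $t\in\C$ for which $\omega-t$ is not surjective on
$B_i$. Recall that $W_1$ is \emph{$C_1$-cofinite} if the span $C_1(W_1)$ of the
vectors $u_{-1}w$ with $\wt u>0$ has finite codimension.

\begin{thm}\label{explicit}
Let $V$ be any vertex operator algebra and $W_1$ any generalized module. Let
$W_2$ and $M$ be finitely generated generalized modules with weights in
$h_2+\N$ and $h_3+\N$, and let $W_3=M'$. Suppose that $W_2$ and $M$ are
generated by their levels up to $N$, and that
\begin{equation}\label{nonres}
h_2+n\notin\Sigma_2\quad\text{and}\quad h_3+n\notin\Sigma_3
\qquad\text{for all integers }n>N.
\end{equation}
Then $\rho_N$ is an isomorphism. So is $\sigma_N$, under the hypotheses of Part
2 of Proposition \ref{hom}.

If $W_1$ is lower bounded and $C_1$-cofinite, and $W_2$ and $M$ are grading
restricted, then $B_2$ and $B_3$ are finite dimensional. In this case
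\eqref{nonres} holds for all large $N$.
\end{thm}

\begin{proof}
Put $Q=S^N(M)$ and $P=S^N(W_2)$. The maps $Q\to M$ and $P\to W_2$ are
surjective, and their kernels $J$ and $K$ lie in the levels above $N$. By
\eqref{span}, $\overline Q$ and $\overline M$ lie in the levels up to $N$, so
$\overline Q=\overline M$. Likewise $\overline P=\overline{W_2}$. Let
$\phi:Q\times P\to\D(W_1)$ correspond to an invariant form. By Proposition
\ref{hom}, it suffices to show that $\phi$ vanishes on $Q\times K$ and on
$J\times P$.

Suppose that $\phi(Q,K)\ne0$. Choose $j$ minimal with $\phi(Q,G_j(K))\ne0$, and
then $i$ minimal with $\phi(G_i(Q),G_j(K))\ne0$. Note that $j>N$. Let
$m\in G_i(Q)$ and $w_2\in G_j(K)$. By minimality, $\phi(m,w_2)$ lies in
$\Omega_0(\D^0)\cap\Omega_0(\D^\infty)=A(W_1)^*$ and depends only on the image
of $m$ in $\overline M$.

By Proposition \ref{regular}, we obtain a nonzero linear map $G_j(K)\to B_2^*$,
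whose values vanish on the summands of $B_2$ coming from the other levels of
$\overline M$. This map intertwines $L(0)$ with the transpose of $\omega$.
Since $L(0)-h_2-j$ is locally nilpotent on $G_j(K)$, some nonzero element of
$B_2^*$ is killed by the transpose of $\omega-h_2-j$. So $h_2+j\in\Sigma_2$,
contrary to \eqref{nonres}. The same argument with the two variables exchanged
gives $\phi(J,P)=0$.

For the last assertion, note that both $u*_0w$ and $w*_0u$ equal $u_{-1}w$ plus
terms of lower weight. By induction on the weight, a graded complement of
$C_1(W_1)$ generates $A(W_1)$ both as a left and as a right module. The spaces
$\overline M$ and $\overline{W_2}$ are finite dimensional. Hence so are $B_2$
and $B_3$, and $\Sigma_2$ and $\Sigma_3$ are the finite sets of eigenvalues of
$\omega$ on them.
\end{proof}

\section{Examples and counterexamples}

We first show that the bound \eqref{nonres} is attained, with arbitrarily large
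values of $N$.

\begin{exam}
Let $k\ge1$, and let $V$ be the universal affine vertex operator algebra of
$\mathfrak{sl}_2$ at level $2k-1$. Let $E_n$ be the irreducible
$\mathfrak{sl}_2$-module of highest weight $n$. Let $V(E_n)$ be the
corresponding generalized Verma module and $L(E_n)$ its irreducible quotient.
Their lowest weight is $\Delta_n=n(n+2)/(8k+4)$. Take $W_1=V(E_{2k})$ and
$W_2=M=L(E_k)$.

By the description of $A(W_1)$ in \cite{FZ}, both $B_2$ and $B_3$ are
isomorphic to $E_{2k}\otimes E_k$. So
$\Sigma_2=\Sigma_3=\{\Delta_k,\Delta_{k+2},\dots,\Delta_{3k}\}$. Since
$\Delta_{3k}=\Delta_k+k$, condition \eqref{nonres} holds exactly when $N\ge k$.

The vector $u=e(-1)^{2k}\one$ acts as $0$ on the integrable module $L(E_k)$
\cite{FZ}, so every invariant form vanishes on $u(0)W_1$. This space contains a
nonzero vector of $E_{2k}$, which generates $W_1$. Hence
$\V_{W_1W_2}^{W_3}=0$.

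On the other hand, the maximal submodule of $V(E_k)$ is generated by a singular
vector of level $k$ \cite[Corollary 10.4]{K}. So $S^N(L(E_k))=V(E_k)$ for
$0\le N<k$. For these $N$, Proposition \ref{hom} gives
\[
\HH_N\cong\HH_0\cong\Hom_{\mathfrak{sl}_2}(E_{2k}\otimes E_k,E_k)\ne0.
\]
Thus $\rho_N$ is an isomorphism if and only if $N\ge k$.
\end{exam}

For the next examples, let $\mathfrak g$ be the semidirect product of the
Virasoro algebra and an abelian ideal with basis $a^d(n)$, $d\ge2$, $n\in\Z$,
where
\[
[L(m),a^d(n)]=((d-1)m-n)\,a^d(m+n).
\]
Let $V^\infty$ be its vacuum module of central charge $3$. This is a vertex
operator algebra, freely generated by $\omega$ and one primary vector $a^d$ of
each weight $d\ge2$. Its weak modules are the restricted $\mathfrak g$-modules
of central charge $3$. Let $V^2$ be the quotient of $V^\infty$ in which $a^d=0$
for $d>2$. It is strongly generated by $\omega$ and $a^2$.

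Let $X$ be the Virasoro Verma module of central charge $3$ and lowest weight
$2$, with all $a^d$ acting as $0$. By the Kac determinant formula, $X$ is an
irreducible module for both $V^\infty$ and $V^2$, and $X'\cong X$. Let $P_N$ be
the $\mathfrak g$-module of central charge $3$ generated by a vector $v$
subject only to
\[
L(0)v=2v,\qquad L(n)v=0\ \ (n>0),\qquad a^d(n)v=0\ \ (d\ge2,\ n\ge-N).
\]
By the Poincar\'e--Birkhoff--Witt theorem, the map $P_N\to X$ is bijective on
the levels up to $N$.

\begin{exam}\label{notfp}
Consider the quotient of $P_N$ on which $a^d=0$ for $d>2$. It is a $V^2$-module
generated by its lowest level. It agrees with $X$ up to level $N$, but
$a^2(-N-1)v\ne0$ in it. So the irreducible $V^2$-module $X$ is not isomorphic
to $S^N(X)$ for any $N$. Theorem \ref{main} nevertheless applies to it.
\end{exam}

\begin{lemma}\label{free}
Let $N\in\N$, $d\ge2$ and $t\in\C$, and put $s=2N+2-d$. There is an ordinary
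$V^\infty$-module $Z$ with the following properties.
\begin{enumerate}
\item The vector $a^{d'}$ acts on $Z$ as $0$ for $d'\ne d$. The weights of $Z$
lie in the sets $t-(2N+2)k+dk^2+\N$, $k\in\Z$.
\item There is a Virasoro highest weight vector $e\in Z$ of weight $t$ with
$a^d(n)e=0$ for $n>s$.
\item For $W_1=Z$ and $W_2=M=X$, there is $\beta\in\HH_N$ with
$\beta(\cdot,a^d(s)e,\cdot)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak h=\C^3$ with its standard bilinear form. Every complex symmetric
$3\times3$ matrix is the Gram matrix of three vectors of $\mathfrak h$. So we
can choose $\gamma,\alpha_2,\alpha_3\in\mathfrak h$ with
\[
(\gamma,\gamma)=2d,\qquad(\gamma,\alpha_2)=(\gamma,\alpha_3)=N+1-d,\qquad
(\alpha_2,\alpha_2)=(\alpha_3,\alpha_3)=4,
\]
and with any value of $(\alpha_2,\alpha_3)$. Choose this value so that
$\alpha_1=-\gamma-\alpha_2-\alpha_3$ satisfies $(\alpha_1,\alpha_1)=2t$. Note
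that $(\gamma,\alpha_1)=-2N-2$.

Let $M(1)$ be the Heisenberg vertex operator algebra of $\mathfrak h$. Then
$\widetilde V=M(1)\otimes\C[\Z\gamma]$ is the tensor product of a rank one
lattice algebra and a rank two Heisenberg algebra. It has central charge $3$,
and the spaces $Z_i=M(1)\otimes\C[\alpha_i+\Z\gamma]$ are modules for it. The
vector $e^\gamma$ is primary of weight $d$, and its modes commute with each
other. So there is a homomorphism $V^\infty\to\widetilde V$ that preserves
$\omega$, sends $a^d$ to $e^\gamma$, and kills the other $a^{d'}$.

The series $Y(e^\gamma,x)e^{\alpha_i}$ begins with a nonzero multiple of
$x^{(\gamma,\alpha_i)}e^{\alpha_i+\gamma}$. Hence $Z=Z_1$ and $e=e^{\alpha_1}$
satisfy Parts 1 and 2, and $a^d(s)e$ is a nonzero multiple of
$e^{\alpha_1+\gamma}$. For $i=2,3$ we have $a^d(n)e^{\alpha_i}=0$ when
$n\ge-N$. So there are homomorphisms $P_N\to Z_i$ sending $v$ to
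$e^{\alpha_i}$.

Since $(\alpha_1+\gamma)+\alpha_2+\alpha_3=0$, the standard lattice and
Heisenberg intertwining operators \cite[Chapter 12]{DL} give an invariant form
on $Z_3\times Z_1\times Z_2$ that is nonzero on
$(e^{\alpha_3},e^{\alpha_1+\gamma},e^{\alpha_2})$. Pull it back to
$P_N\times Z\times P_N$ and restrict it to the levels up to $N$, where $P_N$
agrees with $X$. This gives $\beta$.
\end{proof}

\begin{prop}\label{counter}
Let $W_2=W_3=X$. In each of the following cases, there is an ordinary module
$W_1$ such that neither $\rho_N$ nor $\sigma_N$ is surjective for any $N\in\N$.
\begin{enumerate}
\item $V=V^\infty$, with $W_1$ generated by one vector.
\item $V=V^2$, with $W_1$ not finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
Each $a^d$ acts as $0$ on $X$. So by \eqref{inv}, every invariant form on
$X\times W_1\times X$ vanishes on all vectors $a^d(n)w_1$. It therefore
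suffices to find, for each $N$, an element of $\HH_N$ that does not vanish on
some such vector. The statement for $\sigma_N$ then follows from Proposition
\ref{hom}, since the central charge is $3$ and $h_2=h_3=2$.

In the first case, let $W_1$ be the $\mathfrak g$-module of central charge $3$
generated by a vector $w$ subject only to
\[
L(0)w=2w,\qquad L(n)w=0\ \ (n>0),\qquad a^d(n)w=0\ \ (d\ge2,\ n>-d/2).
\]
Its weight spaces are finite dimensional by the Poincar\'e--Birkhoff--Witt
theorem. Given $N$, apply Lemma \ref{free} with $d=4N+4$ and $t=2$. Then
$s=-d/2$, so there is a homomorphism $W_1\to Z$ sending $w$ to $e$. The
pullback of $\beta$ is the required element of $\HH_N$.

In the second case, let $W_1$ be the direct sum over $N\in\N$ of the modules
$Z$ given by Lemma \ref{free} with $d=2$ and $t=(N+1)^2$. The $N$-th summand is
a $V^2$-module whose weights are at least $(N+1)^2/2$, so $W_1$ is an ordinary
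module. Extend the $N$-th form $\beta$ by $0$ on the other summands.
\end{proof}

\begin{rema}
The remaining hypotheses of Theorem \ref{main} cannot be omitted either. Let
$V=W_1$ be a Heisenberg algebra, and let $W_2=W_3$ be a direct sum of Fock
modules of lowest weights $0,1,2,\dots$. The projection onto a summand of
lowest weight greater than $N$ gives a nonzero element of the kernel of
$\rho_N$. Next, suppose that $\omega$ lies in a proper ideal $I$ of $V$. Then
$V/I$ is concentrated in weight $0$. For $W_1=W_2=W_3=V/I$, the source of
$\sigma_N$ is nonzero, while its target is $0$ for all $N\ge1$.
\end{rema}

\begin{rema}
The proof of Theorem \ref{main} gives no bound on $N_0$. Also, the module $W_1$
in the first case of Proposition \ref{counter} has infinite length. We do not
know whether the conclusion of Theorem \ref{main} holds for every $V$ when all
three modules have finite length. By Theorem \ref{explicit}, it does if $W_1$
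is in addition $C_1$-cofinite.
\end{rema}

\begin{thebibliography}{DLM}

\bibitem[AN]{AN} T. Abe and K. Nagatomo, Finiteness of conformal blocks over
compact Riemann surfaces, \emph{Osaka J. Math.} \textbf{40} (2003), 375--391.

\bibitem[CL]{CL} Z. Cui and J. Liu, Restricted conformal blocks and the
braiding on Zhu algebra modules, arXiv:2610.41605.

\bibitem[DGT]{DGT} C. Damiolini, A. Gibney and N. Tarasca, On factorization and
vector bundles of conformal blocks from vertex algebras, arXiv:1909.04683.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and
Relative Vertex Operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex operator algebras and
associative algebras, \emph{J. Algebra} \textbf{206} (1998), 67--96.

\bibitem[DR]{DR} C. Dong and L. Ren, Representations of vertex operator
algebras and bimodules, \emph{J. Algebra} \textbf{384} (2013), 212--226.

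\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic
Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math.
Soc.} \textbf{104} (1993), no. 494.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, \emph{Duke Math. J.}
\textbf{66} (1992), 123--168.

\bibitem[GY]{GY} X. Gao and C. Yang, Representability of intertwining operators
for weak modules of vertex operator algebras, arXiv:2611.20048.

\bibitem[H]{H} Y.-Z. Huang, Associative algebras and intertwining operators,
\emph{Comm. Math. Phys.} \textbf{396} (2022), 1--44.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, III: Intertwining maps and tensor product bifunctors,
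arXiv:1012.4197.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Logarithmic intertwining operators
and associative algebras, \emph{J. Pure Appl. Algebra} \textbf{216} (2012),
1467--1492. We cite the version arXiv:1104.4679 that incorporates the authors'
erratum.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator
Algebras and Their Representations}, Progr. Math. 227, Birkh\"auser, 2004.

\bibitem[L1]{L1} H. Li, Determining fusion rules by $A(V)$-modules and
bimodules, \emph{J. Algebra} \textbf{212} (1999), 515--556.

\bibitem[L2]{L2} H. Li, Some finiteness properties of regular vertex operator
algebras, \emph{J. Algebra} \textbf{212} (1999), 495--514.

\bibitem[L3]{L3} H. Li, Regular representations of vertex operator algebras,
\emph{Commun. Contemp. Math.} \textbf{4} (2002), 639--683.

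\bibitem[L4]{L4} H. Li, The regular representations and the $A_n(V)$-algebras,
arXiv:math/0003190.

\bibitem[Liu]{Liu} J. Liu, A proof of the fusion rules theorem, \emph{Comm.
Math. Phys.} \textbf{401} (2023), 1237--1290.

\bibitem[M]{M} R. McRae, Vertex algebraic intertwining operators among
generalized Verma modules for affine Lie algebras, arXiv:2001.00701.

\bibitem[MY]{MY} R. McRae and J. Yang, Vertex algebraic intertwining operators
among generalized Verma modules for $\widehat{\mathfrak{sl}(2,\C)}$,
arXiv:1510.05457.

\bibitem[X]{X} S. Xu, Twisted associative algebras and intertwining operators,
arXiv:2607.12400.

\end{thebibliography}

\end{document}
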